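\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}\newcommand{\EE}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}\newcommand{\HS}{\mathrm{HS}}\newcommand{\one}{\mathbf 1}
\newcommand{\train}{\mathbf{train}}\newcommand{\test}{\mathbf{test}}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}
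\DeclareMathOperator{\res}{res}\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\clip}{clip}

\begin{document}

\title[Adaptive Decoupled Descent]{Adaptive Decoupled Descent: Root-$n$ Test Error
Tracking For Any Sub-Gaussian Data And Any Batch Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Decoupled descent (DD), due to Lovig, is a modification of full-batch gradient descent
whose train error converges to its test error. This guarantee is asymptotic, and is known
for a fixed number of steps on isotropic Gaussian mixtures. We give a version of DD in
which each sample receives its own Onsager correction, computed from the linear response
of the iteration. Its train and test errors differ by $O(n^{-1/2})$ for every sub-Gaussian
data distribution in dimension $d=O(n)$. The covariance may be unknown or singular, the
coordinates may be dependent, and the labels are arbitrary. The bound holds for every batch
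size from $1$ to $n$, and its constant depends on the total step size rather than the
number of steps. The rate is optimal. When quadratic forms of the data concentrate, one
random probe per full-batch step attains the same rate. When the noise is isotropic, the
corrections reduce to an explicit formula; this yields a stochastic DD and a finite-sample
bound for the original algorithm. The proof is a leave-one-out argument and uses no state
evolution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We observe i.i.d.\ pairs $(x_i,y_i)_{i\in[n]}$, with the $x_i\in\RR^d$ forming the rows of
a matrix $X$. The model sees an input $x$ through the pre-activation $\theta^\top x$, where
$\theta\in\RR^{d\times L}$, and has further parameters $a\in\RR^{L'}$. Its loss at
pre-activation $h$ is $\phi(h,y,a)$. When $d\asymp n$, training on $x_i$ moves
$\theta^\top x_i$ by an amount of order one, so the usual train error is biased.

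The decoupled descent (DD) algorithm of Lovig \cite{lovig} removes this self-influence with
the Onsager terms of approximate message passing, and evaluates its gradients at the
corrected pre-activations $h_{t,i}$. For an independent pair $(\check x,\check y)$, put
\[
\train_t=\frac1n\sum_{i=1}^n\phi(h_{t,i},y_i,a_t),\qquad
\test_t=\EE_{\check x,\check y}\,\phi(\theta_t^\top\check x,\check y,a_t).
\]
The main theorem of \cite{lovig} is the \emph{train-test identity}
$\train_t-\test_t\to0$ almost surely. It assumes an isotropic Gaussian mixture with
finitely many modes, full batches, fixed $t$ and a nondegenerate state evolution. Dependent
coordinates, mini-batches and finite-sample rates are left open there. The rate matters: a
validation set of size $o(n)$ already estimates the test error consistently, but not at
rate $n^{-1/2}$.

The restriction on the data is not an artifact of the proof.

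\begin{example}\label{ex:intro}
Let $d=n$, $L=1$ and $x=\rho z$, where $z\sim\cN(0,I/d)$ and $\rho^2$ is independent and
uniform on $\{0,2\}$. The covariance of $x$ is exactly $I/d$. Let $y$ be an independent
uniform sign. One step on the loss $-yh$ from $\theta_1=0$ gives $\theta_2=X^\top y$. With a
common Onsager coefficient $b$ (DD uses $b=1$), we have $h_{2,i}=\theta_2^\top x_i-by_i$, so
\[
y_ih_{2,i}=y_i\sum_{j\ne i}y_j\langle x_i,x_j\rangle+|x_i|^2-b .
\]
The limiting law of $y_ih_{2,i}$ is $\frac12\delta_{-b}+\frac12\cN(2-b,2)$. That of
$\check y\,\theta_2^\top\check x$ is $\frac12\delta_0+\frac12\cN(0,2)$. No $b$ makes the two
agree. The sample-dependent choice $b_i=|x_i|^2$ does.
\end{example}

We construct the right sample-dependent coefficients for all later steps, and call the
resulting algorithm \emph{adaptive DD}.

\begin{theorem}[Informal version of Theorem \ref{thm:main}]
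For any sub-Gaussian data distribution with $d=O(n)$, any batch size, and any number of
steps whose total step size is bounded, adaptive DD satisfies
\[
\train_t-\test_t=O(n^{-1/2}).
\]
\end{theorem}

Our contributions are the following.
\begin{itemize}
\item We prove the train-test identity with no model for the covariance, for the dependence
between coordinates, or for the labels (Theorem \ref{thm:main}). The rate is optimal, and
some restriction on the horizon is necessary (Example \ref{ex:sharp}).
\item We compute the corrections with random probes (Theorem \ref{thm:probe}). One probe
per step keeps the rate $n^{-1/2}$ if quadratic forms of the data concentrate, as they do
for Gaussian data with unknown covariance. In general, $q$ probes give the rate
$n^{-1/2}+q^{-1/2}$.
\item For isotropic noise we give an explicit stochastic DD, valid down to batch size one
(Theorem \ref{thm:iso}). Its full-batch case is the algorithm of \cite{lovig}, so we obtain
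a rate for that algorithm and recover its train-test identity under weaker hypotheses
(Corollary \ref{cor:lovig}).
\end{itemize}
Remark \ref{rm:related} discusses earlier work, and Appendix \ref{sec:notation} collects
notation.

\section{The Finite-Sample Identity And Its Algorithmic Consequences}

\subsection{Correcting Mini-Batch Gradient Descent}

A \emph{schedule} is an array of step sizes $\omega_{t,i}\ge0$, for $t\in[T]$ and
$i\in[n]$. The batch at step $t$ is $\{i:\omega_{t,i}>0\}$, and we put
$\bar\omega_t=n^{-1}\sum_i\omega_{t,i}$. Let $g_t,f_t,m_t$ be functions of $(h,y,a)$ with
values in $\RR^L$, $\RR^{L'}$ and $\RR^{L\times L}$. Write $g_{t,i},f_{t,i},m_{t,i}$ for
their values at $(h_{t,i},y_i,a_t)$, and $D_{t,i}$ for the Jacobian $\nabla_hg_t$ at that
point. Given correction matrices $B_{t,s,i}\in\RR^{L\times L}$, we iterate
\begin{gather}
h_{t,i}=\theta_t^\top x_i+\sum_{s<t}\omega_{s,i}B_{t,s,i}\,g_{s,i},\label{eq:h}\\
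M_t=I+\frac1n\sum_i\omega_{t,i}m_{t,i},\quad
\theta_{t+1}=\theta_tM_t^\top-\sum_i\omega_{t,i}x_ig_{t,i}^\top,\quad
a_{t+1}=a_t-\frac1n\sum_i\omega_{t,i}f_{t,i}.\label{eq:update}
\end{gather}
The choice $g_t=\nabla_h\phi$, $f_t=\nabla_a\phi$, $m_t=0$, $B=0$ is mini-batch gradient
descent. The algorithm of \cite{lovig} is the full-batch case of
\begin{equation}\label{eq:iso}
m_t=\frac nd\nabla_hg_t-\lambda I,\qquad
B_{t,s,i}=B^0_{t,s}:=\prod_{s<r<t}(1-\lambda\bar\omega_r)\,I .
\end{equation}
Its hyperparameters $(\eta_0,\eta_1,\gamma_0,\gamma_1)$ correspond to $\omega\equiv1$,
$\lambda=1-\eta_0$, $g_t=\eta_1g$ and $f_t=(1-\gamma_0)a+\gamma_1f$.

\subsection{The Identity With A Rate}

Lemma \ref{lem:event} defines an event $\cE$, depending only on $X$, with
$\PP(\cE^c)\le e^{-\sqrt n}$. For a random variable $Y$ we write
\[
Y\lesssim\epsilon_n\quad\text{if}\quad
\|\one_\cE Y\|_{L^p}\le C_p\,\epsilon_n\ \text{ for every }p\ge2 .
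\]
An algorithm satisfies the \emph{train-test identity at rate $\epsilon_n$} if
$\train_t-\test_t\lesssim\epsilon_n$ for every $t\in[T]$, with constants independent of $t$.

\subsection{Consequences For Model Selection}

Consider $N$ candidate iterates, taken from any steps of any runs on the same data, all
satisfying the identity at rate $n^{-1/2}$ with the same constants. By Markov's inequality,
all their gaps are at most $n^{-1/2+\epsilon}$ outside an event of probability
$e^{-\sqrt n}+NC_p^pn^{-\epsilon p}$. Thus for polynomially large $N$, with high
probability, the candidate with the smallest train error is within $2n^{-1/2+\epsilon}$ of
the smallest test error. This covers early stopping and searches over hyperparameters or
architectures.

\section{Adaptive Decoupled Descent}

\noindent\textbf{Data Model And Schedule.} We use the scaling of \cite{lovig}, in which $x$
has norm $O(1)$ and $\theta$ has norm $O(\sqrt n)$. Throughout, $|\cdot|$ is the Euclidean
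or Frobenius norm.

\begin{assumption}\label{as:main}
There are constants $K$, $\tau$ and $(K_p)_{p\ge2}$ such that:
\begin{enumerate}
\item The pairs $(x_i,y_i)$ are i.i.d., with labels in any measurable space. We have
$d\le Kn$ and $\|\langle v,x_i\rangle\|_{L^p}\le K\sqrt{p/n}\,|v|$ for all $v\in\RR^d$ and
$p\ge2$.
\item The initialization is deterministic, with $|\theta_1|\le K\sqrt n$ and $|a_1|\le K$.
\item The schedule is deterministic. The steps split into consecutive intervals, called
epochs. Within epoch $e$ the batches are disjoint and $\omega_{t,i}\le\eta_e$. Moreover,
$\sum_e\eta_e\le\tau$.
\item As functions of $(h,a)$, and uniformly in $t$ and $y$, the following are bounded by
$K$: the derivatives of $g_t$ of orders $0$ to $3$, those of $m_t$ of orders $0$ to $2$, and
those of $f_t$ and $\phi$ of orders $1$ and $2$. Derivatives are measured in operator norm.
Also $|f_t(h,y,0)|\le K$ and $\|\phi(0,y_i,0)\|_{L^p}\le K_p$.
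\end{enumerate}
\end{assumption}

Initializations and schedules that are random but independent of the data are handled by
conditioning. In full-batch training each step is an epoch. Random reshuffling with any
batch size also satisfies (3).

\medskip\noindent\textbf{Training Protocol.} Perturb $\theta_{s+1}$ by
$Z\in\RR^{d\times L}$, holding $a$, $M$ and $B$ fixed. To first order the perturbation
starts at $\dot\theta_{s+1}=Z$ and evolves, for $t>s$, by
\begin{equation}\label{eq:tangent}
\dot h_{t,i}=\dot\theta_t^\top x_i+\sum_{s<r<t}\omega_{r,i}B_{t,r,i}D_{r,i}\dot h_{r,i},
\qquad
\dot\theta_{t+1}=\dot\theta_tM_t^\top-\sum_i\omega_{t,i}x_i(D_{t,i}\dot h_{t,i})^\top .
\end{equation}
Let $\Phi_{t,s}$ be the linear map $Z\mapsto\dot\theta_t$. It depends only on the steps
before $t$. Define the $L\times L$ matrix $\Phi_{t,s}(x,x')$ by
$\Phi_{t,s}(x,x')c=(\Phi_{t,s}[x'c^\top])^\top x$ for $c\in\RR^L$.

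\begin{definition}
\emph{Adaptive DD} is the iteration \eqref{eq:h}--\eqref{eq:update} in which, at step $t$
and for $s=t-1,\dots,1$ in turn,
\begin{equation}\label{eq:B}
B_{t,s,i}=\Phi_{t,s}(x_i,x_i)+\sum_{s<r<t}\omega_{r,i}B_{t,r,i}D_{r,i}B_{r,s,i}.
\end{equation}
\end{definition}

With this choice, a change in $g_{s,i}$ has no effect on any later $h_{t,i}$ in the
linearized dynamics (Lemma \ref{lem:tame}). The algorithm uses no knowledge of the data
distribution.

\subsection{Main Result: The Root-$n$ Train-Test Identity}

Let $\theta_t^{(i)}$ be the iterate of adaptive DD when $\omega_{1,i},\dots,\omega_{T,i}$
are set to zero. It is independent of $(x_i,y_i)$.

\begin{theorem}\label{thm:main}
Under Assumption \ref{as:main}, adaptive DD satisfies, for all $t\in[T]$ and $i\in[n]$,
\[
\train_t-\test_t\lesssim n^{-1/2},\qquad
|h_{t,i}-\theta_t^{(i)\top}x_i|\lesssim n^{-1/2}.
\]
The constants depend only on $p$, $K$, $K_p$, $\tau$ and $L$. In particular, they do not
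depend on $T$, $L'$ or the batch sizes.
\end{theorem}

The proof is in Appendix \ref{sec:proofmain}.

\medskip\noindent\textbf{Proof Sketch.} We regard the whole trajectory $(h,B)$ as the
solution of two causal equations, and show that every approximate solution is close to it.
We then build an approximate solution from the run without sample $i$, by adding the linear
response to that sample. Its $i$-th pre-activation is $\theta_t^{(i)\top}x_i$. The main
difficulty is that $B$ depends on the trajectory, so that inserting one sample changes the
corrections of all the others. This change involves an entrywise product of the response
matrix with its transpose. It is negligible because the response matrix has zero diagonal,
by \eqref{eq:B}, and delocalized off-diagonal entries.

\begin{example}[Sharpness]\label{ex:sharp}
Let $d=n$, $L=1$ and $x\sim\cN(0,I/d)$, and let $y$ be an independent uniform sign. Take
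$\phi=-yh$, $g_t=-y$, $m_t=1$, $\theta_1=0$ and $\omega\equiv\eta$. With
$c_t=(1+\eta)^{t-1}-1$, adaptive DD gives
$h_{t,i}=c_t\sum_{j\ne i}y_j\langle x_i,x_j\rangle$. Hence $\test_t=0$ and
$\train_t=-c_t(|X^\top y|^2-|X|^2)/n$. Since $|X^\top y|^2\sim\chi^2_n$ and
$|X|^2=n+O_\PP(1)$, the law of $\sqrt n\,(\train_t-\test_t)/c_t$ tends to $\cN(0,2)$. So the
rate is exact, the constant must grow at least exponentially in $\tau$, and the identity can
fail when $\tau$ is of order $\log n$.
\end{example}

No other estimator of the test error has a better worst-case rate, since the case $\phi=y$
is the estimation of a mean.

\begin{remark}[Earlier work]\label{rm:related}
The closest results besides \cite{lovig} estimate the test error of an unmodified
algorithm. Bellec and Tan \cite{bt,tb} obtain the rate $n^{-1/2}$ for linear models with
Gaussian design and unknown covariance, and compute their coefficients with random probes;
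see also \cite{tb26}. In \cite{tb} the batches have size proportional to $n$ and the
constant grows like $T^T$. Han and Xu \cite{hx} and Han and Imaizumi \cite{hi} treat
nonconvex losses and finite-width networks, for independent sub-Gaussian entries and
single-index labels; see also \cite{jbi}. These corrections use coefficients common to all
samples, which Example \ref{ex:intro} rules out in our generality. Leave-one-out
cross-validation along gradient descent is analyzed for least squares in \cite{pwt}, and
linearized under a well-conditioned Hessian in \cite{lrb}. Small-batch dynamics are
characterized in \cite{fw}.

Two ideas used here are borrowed. Fixing a site-dependent Onsager term by a linear response
condition is the adaptive TAP method of Opper and Winther \cite{ow}, of which \eqref{eq:B}
is a dynamical version. Checking a leave-one-out ansatz through its residual is the method
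of El Karoui \cite{ek} for convex estimators; see \cite{rm} for approximate
cross-validation and \cite{dgpz} for the cavity method in dynamics.
\end{remark}

\section{Algorithm Design}

For fixed $L$ and a vector $\xi\in\RR^n$, one backward sweep through \eqref{eq:tangent}
returns $\sum_j\xi_j\Phi_{t,s}(x_j,x_i)$ for all $s<t$ and all $i$, in $O(tnd+t^2n)$
operations. Evaluating \eqref{eq:B} exactly takes up to $n$ sweeps. This section reduces
that cost, in some cases under the following condition.

\begin{assumption}\label{as:Q}
There are a known map $c$ from labels to $[k]$, with $k\le K$, and possibly unknown
matrices $\Sigma_1,\dots,\Sigma_k$ with $|\Sigma_c|\le Kn^{-1/2}$, such that for all
$S\in\RR^{d\times d}$ and $p\ge2$,
\[
\|x^\top Sx-\tr(\Sigma_{c(y)}S)\|_{L^p}\le K_p\,n^{-1/2}\|S\|_{\rm op}.
\]
We call the data \emph{isotropic} if this holds with $k=1$ and $\Sigma_1=I/d$.
\end{assumption}

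For example, let $x=\mu+\Sigma_{c(y)}^{1/2}z$. Here $\|\Sigma_c\|_{\rm op}=O(1/n)$, the
signal $\mu$ is any random vector with $|\mu|=O(n^{-1/2})$, and $z$ has independent,
standardized, sub-Gaussian coordinates. Then Assumptions \ref{as:main}(1) and \ref{as:Q}
hold when $d=O(n)$, by the Hanson--Wright inequality
$\|z^\top Sz-\tr S\|_{L^p}\le C_p|S|$ \cite{rv}. The same inequality holds if $z$ is a
Lipschitz image of a Gaussian vector with mean zero and identity covariance \cite{adam}.
The mixtures of \cite{lovig} are isotropic examples in which $\mu$ takes finitely many
values.

\subsection{Random Probes}

Take full batches, $\omega_{t,i}=\eta_t$, and partition the samples into groups. Let $\avg$
replace each sample's value by the mean over its group, and let $\clip$ be the projection
onto $\{Y\in\RR^{L\times L}:|Y|\le\Lambda\}$. At step $t$, draw fresh uniform vectors
$\xi^1,\dots,\xi^q\in\{\pm1\}^n$. \emph{Probed DD} replaces \eqref{eq:B} by
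\[
B_{t,s,i}=\clip\,\avg\Big[\frac1q\sum_{l\le q}\xi_i^l\sum_j\xi_j^l\,\Phi_{t,s}(x_j,x_i)
+\sum_{s<r<t}\eta_rB_{t,r,i}D_{r,i}B_{r,s,i}\Big].
\]
This costs $q$ sweeps per step. The first term is the diagonal estimator of \cite{bks}.

\begin{theorem}\label{thm:probe}
Under Assumption \ref{as:main} there is $\Lambda_0=\Lambda_0(K,\tau,L)$ such that, for
every fixed $\Lambda\ge\Lambda_0$, probed DD satisfies the train-test identity
\begin{enumerate}
\item at rate $n^{-1/2}+q^{-1/2}$, if every group is a single sample;
\item at rate $n^{-1/2}$ for every $q\ge1$, if Assumption \ref{as:Q} holds and the groups
are the level sets of $i\mapsto c(y_i)$.
\end{enumerate}
\end{theorem}

\subsection{Stochastic DD For Isotropic Noise}

For isotropic data no sweeps are needed. With $\lambda=0$, the choice \eqref{eq:iso} reads
\[
h_{t,i}=\theta_t^\top x_i+\sum_{s<t}\omega_{s,i}g_{s,i},\qquad
\theta_{t+1}=\theta_t-\sum_i\omega_{t,i}\Big(x_ig_{t,i}^\top-\frac1d\theta_tD_{t,i}^\top\Big).
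\]
This stores one vector in $\RR^L$ per sample, and each step touches only its own batch.

\begin{theorem}\label{thm:iso}
Let Assumption \ref{as:main} hold, let the data be isotropic, and let $|\lambda|\le K$.
Then the iteration given by \eqref{eq:iso} satisfies the train-test identity at rate
$n^{-1/2}$. Its weights are within Frobenius distance $\lesssim1$ of those of adaptive DD
run with the same $g_t,f_t,m_t$.
\end{theorem}

The weights typically have norm of order $\sqrt n$, so adaptive DD agrees with the original
algorithm to leading order on isotropic data. Without a rate, less smoothness is needed.

\begin{corollary}\label{cor:lovig}
Fix $T,L,L'$, and let $n\to\infty$ with isotropic data satisfying Assumption
\ref{as:main}(1)--(2). Suppose that $f,g,\nabla_hg$ are bounded and Lipschitz in $(h,a)$
and that $\phi$ is Lipschitz in $(h,a)$, uniformly in $y$. Suppose also that $\phi(0,y,0)$
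has bounded moments of every order. Then the algorithm of \cite{lovig} satisfies
$\train_t-\test_t\to0$ almost surely.
\end{corollary}

Gaussianity, the finite mixture and the nondegeneracy condition of \cite{lovig} are all
absent from this statement. The results of this section are proved in Appendix
\ref{sec:proofdesign}.

\section{Discussion And Conclusion}

Once each sample has its own correction, the train-test identity holds at the optimal rate
for all sub-Gaussian data and all batch sizes.

\medskip\noindent\textbf{Limitations.} We do not track the dependence of the constants on
$\tau$. In particular, we do not match the exponential lower bound of Example
\ref{ex:sharp}, whereas logarithmic horizons are available for Gaussian first-order methods
\cite{reeves}. For general data, exact adaptive DD is no cheaper than leave-one-out
refitting, and the probed version has a slower proven rate. The width $L$ is fixed and the
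update functions are smooth and bounded. Small batches drawn with replacement are not
covered. We report no experiments.

\medskip\noindent\textbf{Future Directions.} Does Theorem \ref{thm:main} hold with the
constant $e^{C\tau}$? Can the rate $n^{-1/2}$ be reached for general data with a
polylogarithmic number of sweeps? Can $L$ grow with $n$?

\begin{thebibliography}{99}
\bibitem{adam} R. Adamczak. A note on the Hanson--Wright inequality for random vectors with
dependencies. \emph{Electron. Commun. Probab.} 20, 2015.
\bibitem{bks} C. Bekas, E. Kokiopoulou and Y. Saad. An estimator for the diagonal of a
matrix. \emph{Appl. Numer. Math.} 57, 2007.
\bibitem{bt} P. C. Bellec and K. Tan. Uncertainty quantification for iterative algorithms
in linear models with application to early stopping. arXiv:2404.17856.
\bibitem{burk} D. L. Burkholder. Distribution function inequalities for martingales.
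\emph{Ann. Probab.} 1, 1973.
\bibitem{dgpz} Y. Dandi, D. Gamarnik, F. Pernice and L. Zdeborov\'a. Rigorous asymptotics
for first-order algorithms through the dynamical cavity method. arXiv:2603.14573.
\bibitem{ek} N. El Karoui. On the impact of predictor geometry on the performance on
high-dimensional ridge-regularized generalized robust regression estimators.
\emph{Probab. Theory Related Fields} 170, 2018.
\bibitem{fw} Z. Fan and L. Wang. High-dimensional learning dynamics of multi-pass
stochastic gradient descent in multi-index models. arXiv:2601.21093.
\bibitem{hi} Q. Han and M. Imaizumi. Precise gradient descent training dynamics for
finite-width multi-layer neural networks. arXiv:2505.04898.
\bibitem{hx} Q. Han and X. Xu. Gradient descent inference in empirical risk minimization.
arXiv:2412.09498.
\bibitem{jbi} S. Jain, G. Braun and M. Imaizumi. High-dimensional off-policy evaluation
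without sample splitting using an Onsager correction. arXiv:2611.08794.
\bibitem{lovig} M. Lovig. Decoupled descent: exact test error tracking via approximate
message passing. arXiv:2604.27883.
\bibitem{lrb} Y. Luo, Z. Ren and R. F. Barber. Iterative approximate cross-validation.
arXiv:2303.02732.
\bibitem{od} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University
Press, 2014.
\bibitem{ow} M. Opper and O. Winther. Adaptive and self-averaging Thouless--Anderson--Palmer
mean-field theory for probabilistic modeling. \emph{Phys. Rev. E} 64, 2001.
\bibitem{pwt} P. Patil, Y. Wu and R. J. Tibshirani. Failures and successes of
cross-validation for early-stopped gradient descent. arXiv:2402.16793.
\bibitem{rm} K. Rahnama Rad and A. Maleki. A scalable estimate of the out-of-sample
prediction error via approximate leave-one-out cross-validation. \emph{J. R. Stat. Soc. B}
82, 2020.
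\bibitem{reeves} G. Reeves. Dimension-free bounds for generalized first-order methods via
Gaussian coupling. arXiv:2508.10782.
\bibitem{rv} M. Rudelson and R. Vershynin. Hanson--Wright inequality and sub-gaussian
concentration. \emph{Electron. Commun. Probab.} 18, 2013.
\bibitem{tb} K. Tan and P. C. Bellec. Estimating generalization performance along the
trajectory of proximal SGD in robust regression. arXiv:2410.02629.
\bibitem{tb26} K. Tan and P. C. Bellec. Generalization error estimation for primal--dual
algorithms in non-smooth regression. arXiv:2608.13870.
\end{thebibliography}

\appendix
\section{Deferred Theory}

\subsection{Notation}\label{sec:notation}

Constants $C$ depend only on $K$, $(K_p)$, $\tau$, $L$, the moment order, and the bound
$\Lambda$ on the corrections where one is given. For operators, $\|\cdot\|$ and
$\|\cdot\|_\HS$ are the operator and Hilbert--Schmidt norms.

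Let $V=\{(t,i):\omega_{t,i}>0\}$ be the set of \emph{visits}, with measure $\omega$, and let
$V_i$ be the visits of sample $i$. For $v=(t,i)$ write $t(v)=t$ and $x_v=x_i$. We have
$\omega(V_i)\le\tau$ and $\sum_t\bar\omega_t\le\tau$. Let $\cH=L^2(V,\omega;\RR^L)$. For
functions on $V$, $\|\cdot\|_r$ is the $L^r(\omega)$ norm and $\|\cdot\|=\|\cdot\|_2$. A
function of the step is also regarded as a function on $V$. Matrix-valued functions on $V$,
such as $D$, act on $\cH$ by multiplication.

A \emph{kernel} $Y=(Y_{vw})$ with $L\times L$ entries acts by
$(Yu)_v=\sum_w\omega_wY_{vw}u_w$, so that
$\|Y\|_\HS^2=\sum_{v,w}\omega_v\omega_w|Y_{vw}|^2$. We call it
\begin{itemize}
\item \emph{causal} if $Y_{vw}=0$ unless $t(w)<t(v)$;
\item \emph{local} if $Y_{vw}=0$ unless $v$ and $w$ are visits of the same sample;
\item \emph{admissible} if it is causal and local, with entries of norm at most $\Lambda$;
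\item \emph{tame} if $\|Y\|$ and the $L^2(\omega)$ norms of all its rows and columns are at
most $C$.
\end{itemize}
The corrections form a causal local kernel $B_{(t,i),(s,i)}=B_{t,s,i}$. Let $\diag Y$ be the
local part of $Y$. The map $\diag$ contracts both norms, and commutes with left and right
multiplication by local kernels and by functions on $V$.

If $Y,Y'$ are tame and $E$ is a bounded function, then $YEY'$ is tame and has bounded
entries, by Cauchy--Schwarz. For tame $Y$ and any function $E$,
\begin{equation}\label{eq:tame}
\|EY\|_\HS+\|YE\|_\HS\le C\|E\|_2,\qquad \|EYE\|_\HS\le C\|E\|_4^2 .
\end{equation}
The second bound uses $2|E_v|^2|E_w|^2\le|E_v|^4+|E_w|^4$.

\medskip\noindent\textbf{Reduction to the last step.} The quantities $h_{t,i}$,
$B_{t,s,i}$, $\theta_t$ and $a_t$ do not depend on the step sizes at steps $t$ and later.
To prove a statement about step $t$, we may therefore discard the later steps and make step
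$t$ an epoch with all step sizes equal to $1$. This increases $\tau$ by at most $1$. From
now on the step of interest is $T$, and $\omega_{T,i}=1$.

\subsection{The Good Event}

Let $X_S$ consist of the rows of $X$ indexed by $S$. Let $\cE$ be the event that
\[
\|X\|\le K_0,\qquad
\|X_SX_{S'}^\top\|\le K_0\Big(\frac{|S|+|S'|}{n}\Big)^{1/4}
\quad\text{for all disjoint }S,S'\subset[n].
\]

\begin{lemma}\label{lem:event}
For a suitable $K_0=K_0(K)$ we have $\PP(\cE^c)\le e^{-\sqrt n}$.
\end{lemma}

\begin{proof}
For some $c=c(K)>0$ and all unit $v$ we have $\EE\exp(cn\langle v,x\rangle^2)\le e$. Let $P$
be a fixed matrix with $r$ orthonormal columns. Chernoff's bound and a $\frac12$-net of the
sphere in $\RR^r$ give $\|X_SP\|\le C\sqrt{(|S|+r+z)/n}$ with probability at least
$1-e^{-z}$. The first condition follows from $P=I$ and $z=2n$.

For the second, put $k=|S|+|S'|$, condition on $X_{S'}$, let $P$ span its rows, and take
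$z=6\sqrt{kn}$. Then $\|X_SX_{S'}^\top\|\le\|X_SP\|\,\|X\|\le C(k/n)^{1/4}\|X\|$. There are
at most $(2en/k)^k\le e^{3\sqrt{kn}}$ pairs for each $k$. The total failure probability is
at most $e^{-2n}+ne^{-3\sqrt n}\le e^{-\sqrt n}$.
\end{proof}

All deterministic bounds below hold on $\cE$. There $|x_v|\le C$, and
\begin{equation}\label{eq:rw}
Z\mapsto(Z^\top x_v)_{v\in V}\quad\text{and its adjoint}\quad
u\mapsto\sum_v\omega_vx_vu_v^\top\quad\text{have norm at most }C .
\end{equation}

\subsection{The Iteration In Operator Form}

Every $h\in\cH$ determines $a_t,M_t,\theta_t,g$ and $D$ through \eqref{eq:update}. Put
\[
U_{t,s}=M_{t-1}\cdots M_{s+1},\qquad
\cK_{vw}=\langle x_v,x_w\rangle\,U_{t(v),t(w)}\,\one\{t(w)<t(v)\}.
\]
Since $|M_t-I|\le K\bar\omega_t$, Gr\"onwall's inequality and \eqref{eq:rw} give
$|a_t|+|U_{t,s}|\le C$ and $|\theta_t|\le C\sqrt n$. The entries, rows and columns of $\cK$
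are bounded.

The next lemma replaces induction over the steps. It is the reason that our constants do
not depend on $T$ or on the batch sizes.

\begin{lemma}\label{lem:weight}
For each $\epsilon>0$ there is $W:[T]\to[1,C_\epsilon]$ such that
$\|W^{-1}YW\|\le\epsilon$ for each of the following causal kernels:
\begin{enumerate}
\item[(a)] $Y=\cK$, formed from any matrices with $|M_t-I|\le K\bar\omega_t$;
\item[(b)] any local $Y$ with entries of norm at most $1$;
\item[(c)] any $Y$ whose columns have norm at most $n^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\kappa\in(0,\frac12)$. Cut $[T]$ greedily into at most $C\kappa^{-2}$ intervals, called
windows, each of one of three types:
(i) a union of epochs with $\sum\eta_e\le\kappa$;
(ii) part of one epoch, with total batch size at most $\kappa n$;
(iii) a single step.
This is possible because at most $\tau/\kappa$ epochs have $\eta_e>\kappa$, and each of
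these needs at most $2/\kappa+1$ windows.

We claim that the block of $Y$ between two windows has norm at most $C$, and that the block
within one window has norm at most $C\kappa^{1/4}$. Given this, set $W_t=\kappa^{-j}$ on the
$j$-th window. Summing over block diagonals gives
$\|W^{-1}YW\|\le C\kappa^{1/4}+C\sum_{l\ge1}\kappa^l$, which is at most $\epsilon$ for small
$\kappa$.

The block within a window of type (iii) vanishes by causality. In case (b), every block has
norm at most $\tau$. Within a window, the norm is at most $\kappa$ for type (i) and zero for
type (ii). In case (c), a block whose columns lie in a set of visits $V'$ has
Hilbert--Schmidt norm at most $(\omega(V')/n)^{1/2}$. This is at most $\sqrt\tau$ always,
and at most $C\sqrt\kappa$ for windows of types (i) and (ii).

In case (a), let $S,S'$ be sets of steps with $s\le r<t$ for all $s\in S$ and $t\in S'$. Let
$\Omega_S$ be the diagonal matrix with entries $\sum_{s\in S}\omega_{s,i}$. Since
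$U_{t,s}=U_{t,r}U_{r+1,s}$, Cauchy--Schwarz gives
\begin{equation}\label{eq:block}
\|\cK_{S'S}\|\le C\|\Omega_{S'}^{1/2}XX^\top\Omega_S^{1/2}\|.
\end{equation}
This bounds the blocks between windows. Now let $S$ be an interval in epoch $e$ with total
batch size $k$. Split it into a single step and the parts before and after that step, each
of total batch size at most $k/2$. The three parts use disjoint samples, so by
\eqref{eq:block} and the definition of $\cE$, the blocks between them have norm at most
$C\eta_e(k/n)^{1/4}$. Recursing on the two outer parts and summing a geometric series gives
$\|\cK_{SS}\|\le C\eta_e(k/n)^{1/4}$. This handles type (ii). Together with
\eqref{eq:block}, it also shows that the block between any epochs $e,e'$, equal or not, has
norm at most $C\sqrt{\eta_e\eta_{e'}}$. The block within a window of type (i) therefore has
norm at most $C\sum\eta_e\le C\kappa$.
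\end{proof}

For a causal local $B$, define
\[
A=B-\cK,\qquad J=(I-AD)^{-1}A=A(I-DA)^{-1},\qquad G=(I-AD)^{-1}\cK,\qquad
\cN=\cK-\cK DG .
\]
The inverses exist by causality, and $(I-AD)^{-1}=I+JD$. The kernel $J$ is the response of
$h$ to a perturbation of $g$. For two choices of $(A,D)$,
\begin{equation}\label{eq:resolvent}
J-J'=(I+JD)(A-A')(I+D'J')+J(D-D')J'.
\end{equation}
Define $(P_sZ)_v=\one\{t(v)>s\}U_{t(v),s}Z^\top x_v$ and
$P'_tu=\sum_{t(v)<t}\omega_vx_v(U_{t,t(v)}u_v)^\top$. Then \eqref{eq:tangent} says that
$\dot h=P_sZ+AD\dot h$, so
\begin{equation}\label{eq:Phi}
\Phi_{t,s}Z=ZU_{t,s}^\top-P'_t(D+DJD)P_sZ .
\end{equation}
Taking $Z=x_wc^\top$ shows that $\cN_{vw}=\Phi_{t(v),t(w)}(x_v,x_w)$ for $t(w)<t(v)$. Hence
\eqref{eq:B}, restricted to visits, reads
\[
B=\cB(h,B):=\diag\cN+BDB .
\]
Using $\cN=(I-BD)G$ and $J=(I+JD)B-G$, we find
\begin{equation}\label{eq:diag}
B-\cB(h,B)=(I-BD)(B-\diag G)=(I-BD)(\diag J)(I-DB).
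\end{equation}

\begin{lemma}\label{lem:tame}
Let $|M_t-I|\le K\bar\omega_t$ and let $D$ be bounded.
\begin{enumerate}
\item If $B$ is admissible, then $\cK,B,J,G$ are tame and $\|\Phi_{t,s}\|\le C$.
\item For adaptive DD, $\diag J=0$ and the entries of $B$ are bounded by a constant
$\Lambda_0(K,\tau,L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\|Y\|_W=\|W^{-1}YW\|$. Lemma \ref{lem:weight} gives a bounded $W$ with
$\|A\|_W\sup_v|D_v|\le\frac12$. So $\cK$, $B$, $(I-AD)^{-1}$ and $(I-DA)^{-1}$ are bounded.
The two formulas for $J$ bound its columns and its rows. Finally, use $G=\cK+JD\cK$ and
\eqref{eq:Phi}.

(2) By \eqref{eq:diag}, $\diag J=0$ and $B=\diag\big((I-(B-\cK)D)^{-1}\cK\big)$. An entry of
the right side with time lag $l$ involves only entries of $B$ with smaller lag. So iterating
this map from $B=0$ reaches the solution after finitely many iterations. Choose $W$ with
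$\|\cK\|_W\le\epsilon$, where $6\epsilon\sup_v|D_v|\le1$. The map preserves the ball
$\|B\|_W\le2\epsilon$, so the solution lies in this ball. Therefore $\|(I-AD)^{-1}\|\le C$.
The columns of $G$ are then bounded, hence so are those of $B=\diag G$, of $A$ and of $J$.
Taking $\diag$ in $J=A+ADJ$ gives $B=\diag(\cK+\cK DJ)$, whose entries are bounded by
Cauchy--Schwarz.
\end{proof}

\subsection{Stability Of Approximate Solutions}

Let $\Pi$ be a map on causal local kernels such that
\begin{equation}\label{eq:Pi}
\|W^{-1}(\Pi Y-\Pi Y')W'\|_\HS\le\|W^{-1}(Y-Y')W'\|_\HS
\end{equation}
for all positive functions $W,W'$ of the step. This holds for the identity, for $\Pi=0$,
and, with full batches, for $\Pi=\clip\,\avg$. Define the residuals
\[
\res_1(h,B)_v=h_v-\theta_{t(v)}^\top x_v-(Bg)_v,\qquad \res_2(h,B)=B-\Pi\cB(h,B).
\]

\begin{lemma}\label{lem:stable}
Let $h,h'\in\cH$ and let $B,B'$ be admissible. Write $\delta$ for the difference between a
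quantity computed from $(h,B)$ and from $(h',B')$. Then
\[
\|\delta h\|+\|\delta B\|_\HS+\max_t\big(|\delta\theta_t|+\sqrt n\,|\delta a_t|\big)
\le C\big(\|\delta\res_1\|+\|\delta\res_2\|_\HS\big).
\]
\end{lemma}

\begin{proof}
Put $\mu_t=n^{-1}\sum_{t(w)<t}\omega_w|\delta h_w|\le Cn^{-1/2}\|\delta h\|$. Gr\"onwall's
inequality gives
\begin{equation}\label{eq:mf}
|\delta a_t|+\sum_{r<t}|\delta M_r|+\max_{s<t}|\delta U_{t,s}|\le C\mu_t,\qquad
|\delta g_v|+|\delta D_v|\le C(|\delta h_v|+\mu_{t(v)}).
\end{equation}
Unrolling \eqref{eq:update} gives
$\delta\theta_t=\sum_{r<t}\theta'_r\,\delta M_r^\top U_{t,r}^\top-P'_t\,\delta g$. Thus
$|\delta\theta_t|+\sqrt n|\delta a_t|\le C\|\delta h\|$, and it remains to bound $\delta h$
and $\delta B$.

Use Lemma \ref{lem:weight} twice. First fix $W'$ with $\|W'^{-1}D'B'W'\|\le\frac14$. Then
take $W$ for a small $\epsilon$ to be chosen. Constants $C$ may depend on $W'$ but not on
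$\epsilon$. Put
\[
\zeta_h=\|W^{-1}\delta h\|,\qquad
\zeta_B=\|W^{-1}\delta B\,W'\|_\HS\ge\|W^{-1}\delta B\|_\HS .
\]
Case (c) of Lemma \ref{lem:weight} gives $\|W^{-1}\mu\|\le C\epsilon\zeta_h$. Row $v$ of
$\delta\cK$ has norm at most $C\mu_{t(v)}$. Hence
\[
\|W^{-1}\delta g\|+\|W^{-1}\delta D\|_2\le C\zeta_h,\qquad
\|W^{-1}\delta\cK\|_\HS\le C\epsilon\zeta_h .
\]

\emph{First equation.} We have $\delta h=\delta\res_1+\nu+A\,\delta g+\delta B\,g'$, where
$\nu_v=\sum_{r<t(v)}U_{t(v),r}\,\delta M_r\,\theta_r'^\top x_v$. Here
\[
|\nu_v|\le C\sum_{t(w)<t(v)}\omega_w\,\frac{|\theta_{t(w)}'^\top x_v|}{n}\,
(|\delta h_w|+\mu_{t(w)}).
\]
By \eqref{eq:rw}, the kernel on the right has columns of norm at most $Cn^{-1/2}$. So case
(c) gives $\|W^{-1}\nu\|\le C\epsilon\zeta_h$. Since $\delta B$ is local and $g'$ is bounded,
$\|W^{-1}\delta B\,g'\|\le C\zeta_B$. Therefore
\[
\zeta_h\le\|\delta\res_1\|+C\epsilon\zeta_h+C\zeta_B .
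\]

\emph{Second equation.} We use the identities
\begin{align*}
\delta G&=(I-AD)^{-1}\big[\delta\cK+A\,\delta D\,G'+(\delta B-\delta\cK)D'G'\big],\\
\delta\cN&=\delta\cK(I-D'G')-\cK\,\delta D\,G'-\cK D\,\delta G,\\
\delta(BDB)&=BD\,\delta B+B\,\delta D\,B'+\delta B\,D'B'.
\end{align*}
For small $\epsilon$ we have $\|(I-AD)^{-1}\|_W\le2$. With \eqref{eq:tame}, the first
identity gives $\|W^{-1}\delta G\|_\HS\le C(\zeta_h+\zeta_B)$. In the other two, every term
except $\delta B\,D'B'$ begins with $\delta\cK$, $\cK$ or $B$, and so gains a factor
$\epsilon$. The term $\delta B\,D'B'$ contributes at most $\zeta_B/4$, by the choice of
$W'$. By \eqref{eq:Pi},
\[
\zeta_B\le C\|\delta\res_2\|_\HS+\tfrac14\zeta_B+C\epsilon(\zeta_h+\zeta_B).
\]
For small $\epsilon$, the two inequalities bound $\zeta_h+\zeta_B$ by a constant times the
residuals. Since $W\le C_\epsilon$, the lemma follows.
\end{proof}

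\subsection{Leaving One Sample Out}\label{sec:loo}

Let $(h,B)$ be adaptive DD. Fix $i$ and put $V_\circ=V\setminus V_i$. A superscript $\circ$
marks the run with $\omega_{\cdot,i}=0$. Its functions and kernels live on $V_\circ$, and we
extend them by zero. They are measurable with respect to the $\sigma$-field $\cF^\circ$ of
the other samples. Let $\cE^\circ\supset\cE$ be the event defined like $\cE$ from the other
rows. The bounds proved so far hold for this run on $\cE^\circ\in\cF^\circ$.

Let $\cK^*$ be the kernel $\cK$ on all of $V$, formed from $U^\circ$. Subscripts $i$ and
$\circ$ denote blocks. Define
\[
Q=-(I+J^\circ D^\circ)\cK^*_{\circ i},\qquad Q'=-\cK^*_{i\circ}(I+D^\circ J^\circ),\qquad
\tilde B=B^\circ+\cK^*_{ii}+\cK^*_{i\circ}D^\circ Q,\qquad A^*=\tilde B-\cK^* .
\]
The kernels $Q,Q'$ are tame with bounded entries, and $\tilde B$ is admissible for a
constant $\Lambda$. By \eqref{eq:Phi}, $\tilde B_{(t,i),(s,i)}=\Phi^\circ_{t,s}(x_i,x_i)$. We
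also have
\begin{equation}\label{eq:Q}
Q=-\cK^*_{\circ i}+A^\circ D^\circ Q,\qquad
Q'=-\cK^*_{i\circ}+Q'D^\circ A^\circ,\qquad A^*_{ii}=\cK^*_{i\circ}D^\circ Q .
\end{equation}
On $V_i$, put $\tilde h_{t,i}=\theta_t^{\circ\top}x_i$ and
$g^*_{t,i}=g_t(\tilde h_{t,i},y_i,a_t^\circ)$. On $V_\circ$, put $u=Qg^*$ and
$\tilde h=h^\circ+u$. Tildes mark quantities computed from $(\tilde h,\tilde B)$. Finally,
let
\[
\sigma^4=\sum_{v\in V_\circ,\,w\in V_i}\omega_v\omega_w\big(|Q_{vw}|^4+|Q'_{wv}|^4\big).
\]
Then $\|u\|+\sigma\le C$ and $\|u\|_4\le C\sigma$.

For a fixed linear map $S$, Minkowski's inequality and Assumption \ref{as:main}(1) give
$\||Sx_i|\|_{L^p}\le Cn^{-1/2}\|S\|_\HS$. Each entry of $Q$ or $Q'$, and each column of $Q$,
is the image of $x_i$ under an $\cF^\circ$-measurable linear map of norm at most $C$ on
$\cE^\circ$. Moreover, $u$ is a combination of the columns of $Q$ with total coefficient mass
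at most $C$. It follows that
\begin{equation}\label{eq:linear}
\sigma\lesssim n^{-1/4},\qquad
\|\one_\cE|\cT u|\|_{L^p}\le Cn^{-1/2}\big\|\one_{\cE^\circ}\|\cT\|_\HS\big\|_{L^p}
\end{equation}
for every $\cF^\circ$-measurable linear map $\cT$ into a Euclidean space.

\begin{lemma}\label{lem:loo}
The quantity $\|h-\tilde h\|+\|B-\tilde B\|_\HS$ is at most $C$ on $\cE$, and is
$\lesssim n^{-1/2}$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:stable} with $\Pi$ the identity. The residuals of $(h,B)$ vanish, so
we must bound those of $(\tilde h,\tilde B)$. In this proof
$\delta a=\tilde a-a^\circ$ and $\delta M=\tilde M-M^\circ$. Since $\|u\|\le C$ and sample
$i$ contributes $O(1/n)$ to the averages in \eqref{eq:update},
\begin{equation}\label{eq:crude}
\max_t|\delta a_t|+\sum_r|\delta M_r|\le Cn^{-1/2}.
\end{equation}

\emph{Step 1: the first residual.} Put $\gamma=\tilde g-g^\circ$ and
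$\gamma^*=g^*+D^\circ u$. Taylor's theorem gives
$\|\gamma-\gamma^*\|\le C(\sigma^2+\|\delta a\|)$. Unrolling \eqref{eq:update} gives
\begin{equation}\label{eq:theta}
\tilde\theta_t-\theta^\circ_t
=-\sum_{t(w)<t}\omega_wx_w(U^\circ_{t,t(w)}\gamma_w)^\top+Z_t,\qquad
Z_t=\sum_{r<t}\tilde\theta_r\,\delta M_r^\top U_{t,r}^{\circ\top}.
\end{equation}
In particular, $|\tilde\theta_t-\theta_t^\circ|\le C$. Put $\nu_v=Z_{t(v)}^\top x_v$. Then
\[
\tilde\theta_{t(v)}^\top x_v+(\tilde B\tilde g)_v=\tilde h_v-u_v+(A^*\gamma)_v+\nu_v .
\]
By \eqref{eq:Q}, $A^*\gamma^*$ equals $u$ on $V_\circ$ and vanishes on $V_i$. Hence
\begin{equation}\label{eq:res1}
\|\res_1(\tilde h,\tilde B)\|\le C(\sigma^2+\|\delta a\|)+\|\nu\|.
\end{equation}

\emph{Step 2: the second residual.} By \eqref{eq:diag} it suffices to bound
$\diag\tilde J$. Let $D^*$ equal $D^\circ$ on $V_\circ$ and $\tilde D$ on $V_i$. The function
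$E=\tilde D-D^*$ is supported on $V_\circ$, and $\|E\|_4\le C(\sigma+n^{-1/4})$ by
\eqref{eq:crude}. Let $J^*$ and $J^\dagger$ be the responses formed from $(A^*,D^*)$ and
$(A^*,\tilde D)$. Both are tame. By \eqref{eq:resolvent},
\[
\|\tilde J-J^\dagger\|_\HS\le C\|\tilde\cK-\cK^*\|_\HS,\qquad
J^\dagger=J^*+J^*EJ^*+J^*EJ^\dagger EJ^* .
\]
The last term has Hilbert--Schmidt norm at most $C\|E\|_4^2$, by \eqref{eq:tame}.

Substituting into $J^*=A^*+A^*D^*J^*$ and using \eqref{eq:Q} verifies that
\begin{equation}\label{eq:Jstar}
J^*_{ii}=0,\qquad J^*_{\circ i}=Q,\qquad J^*_{i\circ}=Q',\qquad
J^*_{\circ\circ}=J^\circ+QD^*Q'.
\end{equation}
Since $\diag J^\circ=0$, we get
\[
\|\diag J^*\|_\HS^2\le C\sum_{j\ne i}\|Q_{ji}\|_\HS^2\|Q'_{ij}\|_\HS^2\le C\sigma^4 .
\]
Next, $(J^*-J^\circ)E=(I+QD^*)Q'E$ and $E(J^*-J^\circ)=EQ(I+D^*Q')$. By Cauchy--Schwarz,
$\|Q'E\|_\HS+\|EQ\|_\HS\le C\sigma\|E\|_4$. So replacing $J^*EJ^*$ by $J^\circ EJ^\circ$
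costs at most $C\sigma\|E\|_4$.

Finally, let $E[u]_v$ be the $h$-derivative of $\nabla_hg_{t(v)}$ at the leave-one-out point
in the direction $u_v$. Then $\|E-E[u]\|_2\le C(\sigma^2+\|\delta a\|)$. With the linear map
$\cT_0u=\diag(J^\circ E[u]J^\circ)$, we obtain
\begin{equation}\label{eq:res2}
\|\res_2(\tilde h,\tilde B)\|_\HS\le
C\big(n^{-1/2}+\sigma^2+\|\delta a\|+\|\tilde\cK-\cK^*\|_\HS+\|\cT_0u\|_\HS\big).
\end{equation}

By \eqref{eq:crude}, \eqref{eq:rw} and \eqref{eq:tame}, every term in \eqref{eq:res1} and
\eqref{eq:res2} is at most $C$. This proves the first claim. Together with \eqref{eq:mf}, it
gives
\begin{equation}\label{eq:crude2}
\|D-D^\circ\|_2+\|B-\tilde B\|_\HS+\sqrt n\sum_r|M_r-M_r^\circ|\le C .
\end{equation}
It remains to show that each term is $\lesssim n^{-1/2}$. For $\sigma^2$ this is
\eqref{eq:linear}.

\emph{Step 3: the averaged quantities.} Taylor's theorem gives
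\[
|\delta a_t|\le\frac Cn+\Big|\frac1n\sum_{v\in V_\circ,\,t(v)<t}
\omega_v\nabla_hf^\circ_v[u_v]\Big|+C\sum_{s<t}\bar\omega_s|\delta a_s|.
\]
The middle term is a linear function of $u$ with Hilbert--Schmidt norm at most $Cn^{-1/2}$.
By \eqref{eq:linear} and Gr\"onwall's inequality in $L^p$,
\begin{equation}\label{eq:a}
|\delta a_t|\lesssim1/n,\qquad\text{and hence}\qquad\|\delta a\|\lesssim n^{-1/2}.
\end{equation}
Likewise, $\delta M_r$ equals $n^{-1}\sum_{v\in V_\circ,\,t(v)=r}\omega_v\nabla_hm_v^\circ[u_v]$
plus a remainder, and the norms of these remainders sum to at most
$C/n+C\sum_r\bar\omega_r|\delta a_r|$. So for $\cF^\circ$-measurable linear maps $\cT_r$ into
a common Euclidean space, of norm at most $C\sqrt n$ on $\cE^\circ$,
\begin{equation}\label{eq:M}
\Big|\sum_r\cT_r\,\delta M_r\Big|\lesssim n^{-1/2}.
\end{equation}
We apply this three times. In the first two, replacing $\tilde\theta_r$ by $\theta_r^\circ$
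costs at most $Cn^{-1/2}$, by \eqref{eq:crude}.
\begin{itemize}
\item The maps $Y\mapsto\theta^\circ_rY^\top U_{t,r}^{\circ\top}$, for $r<t$, give
$|Z_t|\lesssim n^{-1/2}$. This bounds $\nu$ on $V_i$.
\item The maps $Y\mapsto(\one\{t(v)>r\}U^\circ_{t(v),r}Y\theta_r^{\circ\top}x_v)_{v\in V_\circ}$
bound $\nu$ on $V_\circ$. Thus $\|\nu\|\lesssim n^{-1/2}$.
\item By \eqref{eq:crude},
$\tilde U_{t,s}-U^\circ_{t,s}=\sum_{s<r<t}U^\circ_{t,r}\delta M_rU^\circ_{r,s}+O(1/n)$. The
maps sending $Y$ to the kernel
$\one\{t(w)<r<t(v)\}\langle x_v,x_w\rangle U^\circ_{t(v),r}YU^\circ_{r,t(w)}$ then bound the
$\circ\circ$ block of $\tilde\cK-\cK^*$. The rows and columns in $V_i$ contribute at most
$Cn^{-1/2}$, by \eqref{eq:crude}. Thus $\|\tilde\cK-\cK^*\|_\HS\lesssim n^{-1/2}$.
\end{itemize}

\emph{Step 4: delocalization.} Let $\|J_{jw}\|$ and $\|J_{wj}\|$ be the norms of column $w$
and of row $w$ of $J$, restricted to $V_j$. We claim that
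\[
\Xi:=\sum_{w\in V}\omega_w\sum_j\big(\|J_{jw}\|^4+\|J_{wj}\|^4\big)\lesssim1 .
\]
Let $w\in V_i$ and let $\psi$ be column $w$ of $Q$. As $J_{ii}=0$, the equation $J=A+ADJ$
gives $J_{\circ w}=-\cK_{\circ w}+A_{\circ\circ}DJ_{\circ w}$. Subtracting \eqref{eq:Q},
\[
(I-A_{\circ\circ}D)(J_{\circ w}-\psi)=(\cK^*-\cK)_{\circ w}
+\big[A_{\circ\circ}(D-D^\circ)+(B-\tilde B)_{\circ\circ}D^\circ
+(\cK^*-\cK)_{\circ\circ}D^\circ\big]\psi .
\]
The operator on the left has a bounded inverse, as in Lemma \ref{lem:tame}. We bound the
right side using \eqref{eq:crude2}.
\begin{itemize}
\item Since $D-D^\circ$ is bounded, $\|D-D^\circ\|_4\le C$. So
$\|(D-D^\circ)\psi\|\le C\|\psi\|_4$.
\item Since $B-\tilde B$ is local, its term is at most
$C\|B-\tilde B\|_\HS\max_j\|\psi\one_{V_j}\|\le C\|\psi\|_4$.
\item The identity $U_{t,s}-U_{t,s}^\circ=\sum_rU^\circ_{t,r}(M_r-M_r^\circ)U_{r,s}$ and
\eqref{eq:rw} show that $\cK^*-\cK$ has operator norm and column norms at most $Cn^{-1/2}$.
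\end{itemize}
Therefore
\[
\Big(\sum_j\|J_{jw}\|^4\Big)^{1/4}\le C\|\psi\|_4+\|J_{\circ w}-\psi\|
\le C(\|\psi\|_4+n^{-1/2}).
\]
The same argument, starting from $J=A+JDA$, compares row $w$ of $J$ with row $w$ of $Q'$. So
the visits of sample $i$ contribute at most $C(\sigma^4+n^{-2})\lesssim1/n$ to $\Xi$.
Summing over $i$ proves the claim.

The claim holds for every schedule, so it applies to the run without sample $i$. On
$\cE^\circ$ we also have $\Xi^\circ\le Cn$, by tameness. Since $\PP(\cE^c)\le e^{-\sqrt n}$,
it follows that $\|\one_{\cE^\circ}\Xi^\circ\|_{L^p}\le C$. Evaluating $\cT_0$ on the
orthonormal basis of functions supported at a single visit gives
\[
\|\cT_0\|_\HS^2\le C\sum_w\omega_w\sum_j\|J^\circ_{jw}\|^2\|J^\circ_{wj}\|^2\le C\,\Xi^\circ .
\]
So $\|\cT_0u\|_\HS\lesssim n^{-1/2}$ by \eqref{eq:linear}. This was the last remaining term.
\end{proof}

\subsection{The Proof Of Theorem \ref{thm:main}}\label{sec:proofmain}

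Since $\omega_{T,i}=1$, Lemma \ref{lem:loo} gives
$|h_{T,i}-\theta_T^{\circ\top}x_i|\le\|h-\tilde h\|\lesssim n^{-1/2}$. This is the second
claim.

For the first, we use Burkholder's inequality \cite{burk} in the following form. If $F$ is a
function of independent variables and $F^i$ does not depend on the $i$-th of them, then for
$p\ge2$,
\begin{equation}\label{eq:ES}
\|F-\EE F\|_{L^p}\le C_p\Big(\sum_i\|F-F^i\|_{L^p}^2\Big)^{1/2}.
\end{equation}
Indeed, the $i$-th difference of the Doob martingale has norm at most $2\|F-F^i\|_{L^p}$. In
particular, the average of the $\phi(0,y_i,0)$ is within $Cn^{-1/2}$ of its mean in $L^p$.
So we may subtract this term and assume $\phi(0,y,0)=0$.

Let $\train^\circ=n^{-1}\sum_{j\ne i}\phi(h^\circ_{T,j},y_j,a_T^\circ)$, and let
$\test^\circ$ be the test error of $(\theta_T^\circ,a_T^\circ)$. Both are bounded on
$\cE^\circ$. Lemmas \ref{lem:stable} and \ref{lem:loo} and \eqref{eq:a} give
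$|a_T-a_T^\circ|\lesssim1/n$. By Taylor's theorem,
\[
\train_T-\train^\circ=\frac1n\phi(h_{T,i},y_i,a_T)
+\frac1n\sum_{j\ne i}\nabla_h\phi^\circ_j[u_{T,j}]
+O\Big(\frac{\|u\|^2}n+\frac{\|h-\tilde h\|}{\sqrt n}+|a_T-a_T^\circ|\Big).
\]
The first term is $\lesssim1/n$, because $|\theta_T^{\circ\top}x_i|\lesssim1$. The second is
$\lesssim1/n$ by \eqref{eq:linear}. Hence $\train_T-\train^\circ\lesssim1/n$.

As a function of $\theta$, the test error has a Hessian of norm at most $C/n$. Its gradient
$\Gamma$ at $(\theta^\circ_T,a_T^\circ)$ is $\cF^\circ$-measurable, with
$|\Gamma|\le Cn^{-1/2}$. On $\cE$ we have $|\theta_T-\theta_T^\circ|\le C$. By
\eqref{eq:theta} and the bounds in Lemma \ref{lem:loo} and its proof,
\[
\Big|\theta_T-\theta_T^\circ+\sum_{t(w)<T}\omega_wx_w(U^\circ_{T,t(w)}\gamma_w^*)^\top\Big|
\lesssim n^{-1/2}.
\]
Pair the sum with $\Gamma$. The visits in $V_i$ contribute at most
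$C|\Gamma^\top x_i|\lesssim1/n$. Those in $V_\circ$ give a linear functional of $u$ of norm
at most $Cn^{-1/2}$, which is $\lesssim1/n$ by \eqref{eq:linear}. Hence
$\test_T-\test^\circ\lesssim1/n$.

Take $F=\one_\cE(\train_T-\test_T)$ and $F^i=\one_{\cE^\circ}(\train^\circ-\test^\circ)$. As
$\PP(\cE^\circ\setminus\cE)\le e^{-\sqrt n}$, we have $\|F-F^i\|_{L^p}\le C/n$. So
\eqref{eq:ES} gives $\|F-\EE F\|_{L^p}\le Cn^{-1/2}$. Finally, by the second claim and
independence, for each $i$,
\begin{align*}
\EE[\one_\cE\,\phi(h_{T,i},y_i,a_T)]
&=\EE[\one_{\cE^\circ}\phi(\theta_T^{\circ\top}x_i,y_i,a_T^\circ)]+O(n^{-1/2})\\
&=\EE[\one_{\cE^\circ}\test^\circ]+O(n^{-1/2})=\EE[\one_\cE\,\test_T]+O(n^{-1/2}).
\end{align*}
Averaging over $i$ gives $|\EE F|\le Cn^{-1/2}$. \qed

\subsection{The Proofs For Probed And Stochastic DD}\label{sec:proofdesign}

Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis. For adaptive DD, put
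$b^c_{t,s}=\sum_{j,l}(\Sigma_c)_{jl}\Phi_{t,s}(\mathbf e_l,\mathbf e_j)$.

\begin{lemma}\label{lem:pool}
Under Assumptions \ref{as:main} and \ref{as:Q}, we have
$|B_{t,s,i}-b_{t,s}^{c(y_i)}|\lesssim n^{-1/2}$ for all $s<t$ and all $i$.
\end{lemma}

\begin{proof}
Make $t$ the last step. Insert after step $s$ an idle epoch of one step, with all step sizes
$1$ and $g=f=m=0$. This changes none of the iterates, and replaces $\tau$ by at most
$2\tau+2$. The values of $B$ and $\Phi$ from the idle step to step $t$ are $B_{t,s,i}$ and
$\Phi_{t,s}$. Both steps now have step size $1$, so Lemma \ref{lem:loo} gives
$|B_{t,s,i}-\Phi^\circ_{t,s}(x_i,x_i)|\lesssim n^{-1/2}$.

Each entry of $\Phi^\circ_{t,s}(x_i,x_i)$ is a quadratic form in $x_i$ whose matrix is
$\cF^\circ$-measurable and bounded on $\cE^\circ$. By Assumption \ref{as:Q}, the distance
from $\Phi^\circ_{t,s}(x_i,x_i)$ to $b_{t,s}^{\circ\,c(y_i)}$ is $\lesssim n^{-1/2}$. Since
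$|\Sigma_c|\le Kn^{-1/2}$, it remains to show that
$\|\Phi_{t,s}-\Phi_{t,s}^\circ\|_\HS\le C$.

We compare the factors in \eqref{eq:Phi} one at a time. By \eqref{eq:crude2},
$|U-U^\circ|\le Cn^{-1/2}$. So the maps $Z\mapsto ZU_{t,s}^\top$, $P_s$ and $P_t'$ change by
at most $C$ in Hilbert--Schmidt norm. By \eqref{eq:resolvent}, \eqref{eq:tame} and
\eqref{eq:crude2} we have $\|J-J^*\|_\HS\le C$, and by \eqref{eq:Jstar} we have
$\|J^*-J^\circ\|_\HS\le C$. Finally, each factor $D-D^\circ$ is adjacent to $P_s$ or $P_t'$.
Since $|x_v|\le C$, such a product has Hilbert--Schmidt norm at most
$C\|D-D^\circ\|_2\le C$.
\end{proof}

In the next two proofs $(h,B)$ is adaptive DD and $(h',B')$ is the cheaper algorithm. Both
have $\res_1=0$. Because $\phi$ is Lipschitz and $\omega_{T,i}=1$, Lemma \ref{lem:stable}
gives
\begin{equation}\label{eq:transfer}
|\train_T-\train'_T|+|\test_T-\test'_T|+n^{-1/2}|\theta_T-\theta_T'|
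\le Cn^{-1/2}\|\delta\res_2\|_\HS .
\end{equation}

\begin{proof}[Proof Of Theorem \ref{thm:probe}]
Take $\Pi=\clip\,\avg$, with $\Lambda_0$ from Lemma \ref{lem:tame}. Then
$\res_2(h,B)=B-\avg B$. This vanishes in case (1). In case (2), $\avg$ is the orthogonal
projection onto arrays that are constant on groups, so Lemma \ref{lem:pool} gives
$\|B-\avg B\|_\HS\lesssim1$.

Since $\clip$ is $1$-Lipschitz, the entry $(t,s)$ of $\res_2(h',B')$ on a group $S$ is
bounded by the norm of
\[
\frac1{q|S|}\sum_{l\le q}\sum_{i\in S}\sum_{j\ne i}\xi_i^l\xi_j^l\,\Phi'_{t,s}(x_j,x_i).
\]
Condition on the data and on the probes of earlier steps, which determine $\Phi'_{t,s}$. By
Lemma \ref{lem:tame}(1), $\sum_j|\Phi'_{t,s}(x_j,x_i)|^2\le C$. So the display has $L^2$ norm
at most $C(q|S|)^{-1/2}$. The same bound holds in $L^p$, because a polynomial of degree two
in independent signs has $L^p$ norm at most $p-1$ times its $L^2$ norm
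\cite[Theorem 9.21]{od}. With $k$ groups we obtain
$\|\res_2(h',B')\|_\HS\lesssim\sqrt{k/q}$. We have $k=n$ in case (1) and $k\le K$ in case
(2). Now apply \eqref{eq:transfer} and Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof Of Theorem \ref{thm:iso}]
Here $b_{t,s}=d^{-1}\sum_j\Phi_{t,s}(\mathbf e_j,\mathbf e_j)$ and $b_{s+1,s}=I$. Also
$n/d\le K^2$, because $|I/d|\le Kn^{-1/2}$. Comparing \eqref{eq:tangent} with \eqref{eq:B}
shows by induction that $\dot h_{t,i}=B_{t,s,i}c$ when $Z=x_ic^\top$. Apply
\eqref{eq:tangent} to $Z=\mathbf e_jc^\top$, take the $j$-th row and average over $j$. This
gives
\[
b_{t+1,s}=M_tb_{t,s}-\frac1d\sum_i\omega_{t,i}D_{t,i}B_{t,s,i}
=(1-\lambda\bar\omega_t)b_{t,s}+\frac1d\sum_i\omega_{t,i}D_{t,i}(b_{t,s}-B_{t,s,i}).
\]
By Lemma \ref{lem:pool}, the last term is $\lesssim\bar\omega_tn^{-1/2}$. Summing over $t$
gives $|b_{t,s}-B^0_{t,s}|\lesssim n^{-1/2}$, and hence $\|B-B^0\|_\HS\lesssim1$. The kernel
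$B^0$ is admissible. Now apply \eqref{eq:transfer} with $\Pi=0$, and Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof Of Corollary \ref{cor:lovig}]
Convolve $f,g,\phi$ in $(h,a)$ with a smooth bump of radius $\epsilon$. This changes
$f,g,\nabla_hg,\phi$ uniformly by $O(\epsilon)$, does not increase their Lipschitz constants,
and bounds their higher derivatives. On $\cE$, induction over the $T$ steps shows that $h_t$
and $\theta_t$ move by $O(\epsilon\sqrt n)$ in Frobenius norm, and that $a_t$ moves by
$O(\epsilon)$, with constants independent of $\epsilon$ and $n$. So the train and test errors
move by $O(\epsilon)$. For the smoothed functions, Theorem \ref{thm:iso} with $p=4$ and the
Borel--Cantelli lemma give almost sure convergence of the gap to zero. Now let
$\epsilon\to0$ along a sequence.
\end{proof}

\end{document}
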